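\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}

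\title[Arithmetic universality of Legendrian weaves]{Planar Crossings and Arithmetic Universality\\ of Legendrian Weaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D10; Secondary 14G15, 14N20, 05C31}
\keywords{Legendrian weave, flag moduli space, chromatic polynomial, point count, universality, planar algebra}

\begin{document}
\begin{abstract}
The flag moduli space of a Legendrian weave parametrizes colourings of
the faces of a planar graph by flags. For weaves with two sheets, its
point count over $\FF_q$ is given by a chromatic polynomial. We show
that polynomiality fails for three sheets, and we determine the linear
span of the counting functions that occur. After inverting $q$ and
$q-1$, it is the span of the counting functions of all schemes of
finite type over $\ZZ$. We also prove a realization theorem over
arbitrary fields. In particular, for every number field $K$ there is a
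weave that can be coloured over a field of characteristic zero exactly
when that field contains $K$. Both theorems come from planar
configurations of flags that let two points of a projective line cross.
An explicit weave with sixteen vertices has $2$, $1$ or $0$ points over
$\FF_q$, according to the residue of $q$ modulo $3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
We study the arithmetic of the flag moduli spaces of Legendrian weaves.
A cubic graph on the sphere determines a Legendrian surface with two
sheets. Treumann and Zaslow identified its microlocal rank-one sheaves
with colourings of the faces by points of a projective line, adjacent
faces receiving different points \cite{TZ}. The number of such
colourings over $\FF_q$ is the chromatic polynomial of the dual graph,
evaluated at $q+1$. Casals and Zaslow extended the construction to any
number $N$ of sheets, replacing cubic graphs by $N$-graphs and points by
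complete flags \cite{CZ}. We recall the case $N=3$.

A \emph{$3$-graph} $G$ on a surface consists of two finite embedded
trivalent graphs, of colours $1$ and $2$. They may be empty or
disconnected, and may have circles as components. They meet only at
common vertices, around which the two colours alternate; these vertices
are called \emph{hexavalent}. A \emph{flag} over a field $k$ is a pair
$(p,\ell)$ consisting of a point and a line through it in $\PP^2(k)$.
Two distinct flags are \emph{$1$-adjacent} if they have the same line,
and \emph{$2$-adjacent} if they have the same point. A \emph{colouring}
of $G$ assigns a flag to every face, so that the flags on the two sides
of an edge of colour $i$ are $i$-adjacent.

For $G$ on the sphere, the colourings are the $k$-points of a locally
closed subscheme $\Col_G$ of a product of flag varieties over $\ZZ$.
The \emph{flag moduli space} is the quotient stack $\Col_G/\PGL_3$.
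Casals and Zaslow associate with $G$ a Legendrian surface in $J^1S^2$,
its \emph{weave}, and identify this stack with the moduli of microlocal
rank-one sheaves of the weave. Its point count
\begin{equation}\label{eq:chi}
 \chi_G(q)=\frac{|\Col_G(\FF_q)|}{|\PGL_3(\FF_q)|}
\end{equation}
is the three-sheeted counterpart of the chromatic polynomial.

Two questions are left open by this theory. Is $|\Col_G(\FF_q)|$ always
a polynomial in $q$, as it is for two sheets? If not, which counting
functions and which fields of definition occur? Configurations of
points and lines are known to be universal. The standard constructions,
however, use arbitrary incidence graphs, whereas a weave imposes
conditions only between neighbouring faces of a planar graph. On a
projective line this planarity is a real restriction, and the issue is
whether it remains one in the projective plane. We show that, for point
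counts and for solvability over fields, it does not.

\subsection{The main theorems}
Put $R=\ZZ[q,q^{-1},(q-1)^{-1}]$. Unless a disc is mentioned, all
$3$-graphs lie on the sphere.

\medskip\noindent\textbf{I. Point counts.}
The first theorem determines the span of the functions \eqref{eq:chi}.

\begin{theorem}[Universality of point counts]\label{thm:counts}
For every scheme $X$ of finite type over $\ZZ$ there are $3$-graphs
$G_1,\dots,G_m$ and elements $r_1,\dots,r_m\in R$ such that
\[
 |X(\FF_q)|=\sum_{j=1}^m r_j(q)\,\chi_{G_j}(q)
\]
for every prime power $q$. The functions $\chi_G$ and the functions
$q\mapsto|X(\FF_q)|$ span the same $R$-module.
\end{theorem}

Thus polynomiality cannot be restored by fixing the characteristic or
by passing to residue classes of $q$
(Corollary~\ref{cor:nonpolynomial}).

\medskip\noindent\textbf{II. Realization over arbitrary fields.}
The coefficients in Theorem~\ref{thm:counts} may have both signs, so
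that theorem gives little information about the existence of
colourings. The second theorem involves no cancellation. Three distinct
points $o,e,w$ of a line $L$ determine an \emph{affine coordinate}
$L\setminus\{w\}\to k$, taking $o$ to $0$ and $e$ to $1$.

\begin{theorem}[Realization]\label{thm:realization}
Let $X$ be a closed subscheme of $\mathbb A^r_\ZZ$. From its equations
one can construct $3$-graphs $G_1,\dots,G_m$, each with a list of $r+3$
marked faces, such that the following hold over every field $k$.
\begin{enumerate}
\item In every colouring of $G_j$ the marked flags have a common line.
Their points $o,e,w,x_1,\dots,x_r$ are such that $o,e,w$ are distinct
and $x_i\ne w$ for all $i$.
\item The affine coordinates of $x_1,\dots,x_r$ define a surjection
\[
 \bigsqcup_{j=1}^m\Col_{G_j}(k)\longrightarrow X(k).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Fields of definition]\label{cor:fields}
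For every number field $K$ there is a $3$-graph that has a colouring
over a field $k$ of characteristic zero if and only if $K$ embeds in
$k$. For every finite field $K$ there is a $3$-graph that has a
colouring over an arbitrary field $k$ if and only if $K$ embeds in $k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:realization} to $X=\Spec\mathcal O_K$ in the
first case and to $X=\Spec K$ in the second. Since $X(K)$ is nonempty,
some $G_j$ has a colouring over $K$, and hence over every extension of
$K$. Conversely, a colouring of this $G_j$ over $k$ gives a point of
$X(k)$, and hence an embedding of $K$ in $k$.
\end{proof}

\medskip\noindent\textbf{III. An explicit example.}
Polynomiality already fails for a small graph, which can be checked
independently of the general construction.

\begin{theorem}[A sixteen-vertex example]\label{thm:example}
There is a $3$-graph $G_0$ with twelve hexavalent and four trivalent
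vertices such that
\[
 \chi_{G_0}(q)=|\{t\in\FF_q:t^2-t+1=0\}|=
 \begin{cases}
 2,&q\equiv1\pmod3,\\
 1,&q\equiv0\pmod3,\\
 0,&q\equiv2\pmod3.
 \end{cases}
\]
\end{theorem}

These theorems concern points over fields. They do not control the
scheme structure, and we do not prove that all singularity types occur
in the sense of Vakil \cite{Vakil}.

\subsection{Proof strategy}
We first replace $3$-graphs by planar networks. A network has a flag at
each vertex and a condition on relative position along each edge.
Filling its faces with trivalent and hexavalent vertices divides its
colourings among finitely many $3$-graphs, which do not depend on the
field.

We then fix a line $L$ and use its points as variables. A rectangular
network, which we call a ladder, applies one chain of perspectivities
to any number of points at once. Projecting $L$ to a second line and
back produces the affine group of $L$. Requiring the two centres to be
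collinear with the fixed point produces the translations. These give
multiplication and addition.

To assemble equations from these operations, variables must be able to
cross. This is the main step, and we carry it out twice. Closing the
translation ladder symmetrically at both ends gives a network whose
count contains the crossing with coefficient $q^2(q-1)$. Every other
term is planar, so we can solve for the crossing over $R$. For the
realization theorem we open one end of this network and feed it back
through a second ladder. The resulting conditions force two equalities
simultaneously, and no subtraction is needed.

\subsection{Relation to earlier work}
The closest earlier work is the two-sheeted theorem of \cite{TZ} and
the construction and computation of flag moduli in \cite{CZ}.
Rutherford and Sullivan recently treated the face-colouring polynomial
of two-sheeted weaves by skein relations \cite{RS}. We know of no
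earlier nonpolynomial example for three sheets, nor of a printed
conjecture in either direction. The identification with sheaves
explains the geometric meaning of our results but is not used in their
proofs.

Theorem~\ref{thm:counts} is modelled on the theorem of Belkale and
Brosnan, who disproved Kontsevich's polynomiality conjecture for graph
hypersurfaces by showing that their counts generate all counts after a
localization \cite{BB}. Encoding arithmetic by perspectivities goes
back to von Staudt. It underlies the theorems of Mac Lane
\cite{MacLane}, Mn\"ev \cite{Mnev} and Sturmfels \cite{Sturmfels} on
configurations without a planarity condition. The configuration behind
Theorem~\ref{thm:example} is the classical M\"obius--Kantor
configuration; our observation is that it is a weave.

The filling procedure of Section~\ref{sec:networks} is the Deodhar
decomposition \cite{Deodhar}, in the form given for weaves by Casals,
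Gorsky, Gorsky and Simental \cite{CGGS}. Replacing a crossing by a
planar configuration is a standard device in complexity theory
\cite{GJS}. Planar linear expressions for a crossing also arise in the
study of quantum automorphism groups \cite{MR}. For the plane of order
two, the existence of one follows from Schmidt's theorem that the
Heawood graph has no quantum symmetry \cite{Schmidt}. We need a single
expression valid for all $q$, and also a version without cancellation.

\subsection{Organization}
Section~\ref{sec:networks} passes from networks to $3$-graphs, and
Section~\ref{sec:example} constructs $G_0$.
Section~\ref{sec:ladders} introduces planar circuits and evaluates the
two basic ladders. Section~\ref{sec:crossings} constructs the
crossings. Section~\ref{sec:arithmetic} proves
Theorems~\ref{thm:counts} and~\ref{thm:realization}.
Section~\ref{sec:consequences} gives further consequences, and
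Section~\ref{sec:discussion} discusses skein theory and scheme
structure.

\section{Galleries and planar networks}\label{sec:networks}
Conditions between flags are easier to impose on the dual of a
$3$-graph. This section shows that we may impose arbitrary conditions
on relative position there.

\subsection{Relative position}
An ordered pair of flags $F=(p,\ell)$, $F'=(p',\ell')$ is in exactly
one of six \emph{relative positions}:
\[
\begin{array}{l|l}
\text{position}&\text{reduced words}\\\hline
F=F'&\text{the empty word}\\
\ell=\ell',\ p\ne p'&1\\
p=p',\ \ell\ne\ell'&2\\
p'\in\ell,\ p\notin\ell'&12\\
p\in\ell',\ p'\notin\ell&21\\
p\notin\ell',\ p'\notin\ell&121,\ 212
\end{array}
\]
The list is complete because $p\in\ell'$ and $p'\in\ell$ together imply
$p=p'$ or $\ell=\ell'$. We write $F\to F'$ for the fifth position.

A \emph{gallery of type} $i_1\cdots i_n$ is a sequence of flags
$F_0,\dots,F_n$ in which $F_{j-1}$ and $F_j$ are $i_j$-adjacent. It is
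\emph{closed} if $F_0=F_n$. For each reduced word in the table, two
flags are joined by a gallery of that type exactly when they are in the
corresponding position, and the gallery is then unique. For example,
the gallery of type $121$ passes through the point $\ell\cap\ell'$, and
the gallery of type $212$ passes through the line $pp'$.

\subsection{Filling a closed gallery}
A $3$-graph in a disc may have edges ending on the boundary circle.
Their colours, read from a chosen boundary arc, form its \emph{boundary
word}. A colouring restricts on the circle to a closed gallery of this
type.

\begin{lemma}[Filling]\label{lem:filling}
For every word $\beta$ in $1,2$ there is a finite list $\mathcal
D(\beta)$ of $3$-graphs in the disc, with boundary word $\beta$, having
the following property. Over any field, every closed gallery of type
$\beta$ extends to a colouring of exactly one member of the list, and
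the extension is unique.
\end{lemma}
\begin{proof}
We use induction on the length of $\beta$. For the empty word take the
empty graph. For a nonempty reduced word there are no closed galleries,
and we take the empty list.

Suppose that $\beta$ has two consecutive letters $ii$, and let
$F,F',F''$ be the corresponding flags of a closed gallery. Either
$F=F''$, or $F$ and $F''$ are $i$-adjacent. Draw two graphs in a collar
of the boundary circle. In the first, join these two edge ends by an
arc. In the second, merge them at a trivalent vertex. Let all other
edges run straight across the collar. The gallery extends to exactly
one of the two collars, and does so uniquely. In both cases the inner
boundary word is shorter, and we fill the inner disc by induction.

In the remaining case $\beta$ is alternating and has length at least
four, so it begins with $ijij$. Attach a hexavalent vertex to its first
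three letters. The gallery extends uniquely across this vertex, by the
uniqueness of galleries of type $jij$. The new word has the same length
and begins with $jijj$, so the previous case applies.
\end{proof}

\subsection{Networks}
A \emph{network} is a finite graph embedded in the sphere or in a disc,
with an orientation and a set of allowed relative positions on each
edge. A \emph{colouring} assigns a flag to each vertex, so that the
position along every edge is allowed. Thus an edge may require equal
points, equal lines, or that the point at one end lie on the line at
the other. Write $\Col_\Gamma(k)$ for the set of colourings of a
network $\Gamma$.

\begin{proposition}[From networks to $3$-graphs]\label{prop:networks}
For every nonempty network $\Gamma$ on the sphere there are $3$-graphs
$G_1,\dots,G_m$, independent of $k$, and bijections
\[
 \Col_\Gamma(k)\cong\bigsqcup_{j=1}^m\Col_{G_j}(k).
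\]
Each vertex of $\Gamma$ lies in a face of each $G_j$, and under the
bijection the vertex and the face carry the same flag.
\end{proposition}
\begin{proof}
By adding edges that allow all positions, we may assume that $\Gamma$
is connected. Divide its colourings according to the positions along
the edges. It then suffices to treat the case of one allowed position
on each edge.

Choose a reduced word for that position, and mark on the edge one point
for each letter. By the uniqueness of reduced galleries, a colouring of
$\Gamma$ amounts to an assignment of flags to the components of
$\Gamma$ minus the marked points, with $i$-adjacent flags on the two
sides of a point marked $i$. Cutting the sphere along $\Gamma$ gives
discs, and such an assignment gives a closed gallery around each disc.
Let $G_1,\dots,G_m$ be obtained by choosing, in all possible ways, a
member of $\mathcal D(\beta)$ for each disc with boundary word $\beta$.
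Lemma~\ref{lem:filling} gives the bijection.
\end{proof}

\section{The sixteen-vertex example}\label{sec:example}
We give the explicit example first, since it uses only the language of
the preceding section. The square antiprism is the graph on $\ZZ/8$
with edges $\{i,i+1\}$ and $\{i,i+2\}$. It embeds in the sphere with
eight triangular faces $\{i,i+1,i+2\}$ and two square faces, formed by
the even and by the odd vertices. Make it a network $\Gamma_0$ by
requiring of the flags $F_i=(p_i,\ell_i)$ that
\begin{equation}\label{eq:antiprism}
 F_i\to F_{i+1},\qquad F_{i+2}\to F_i\qquad(i\in\ZZ/8).
\end{equation}
Explicitly, $\ell_i$ contains $p_{i-1},p_i,p_{i+2}$, and contains
neither $p_{i+1}$ nor $p_{i-2}$.

\begin{lemma}\label{lem:antiprism}
The group $\PGL_3(k)$ acts freely on $\Col_{\Gamma_0}(k)$. Its orbits
correspond to the roots of $t^2-t+1$ in $k$.
\end{lemma}
\begin{proof}
The conditions give $\ell_i=p_ip_{i+2}$ and $p_{i-2}\notin\ell_i$.
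Hence no three of $p_0,p_2,p_4,p_6$ are collinear. A unique projective
transformation takes them to $(0,0),(1,0),(1,1),(0,1)$ in the affine
plane, and we assume this normalization. The map $\rho(x,y)=(1-y,x)$
permutes these four points cyclically.

The point $p_{2j+1}$ lies on $\ell_{2j+2}$, so it equals
$\rho^j(1,t_j)$ for some $t_j\in k\cup\{\infty\}$. Collinearity of
$p_{2j},p_{2j+1},p_{2j+3}$ says that projection from $p_{2j}$ takes
$p_{2j+1}$ to $p_{2j+3}$. Projection from the origin takes $(1,t)$ to
\[
 (1/t,1)=\rho(1,\phi(t)),\qquad \phi(t)=1-1/t.
\]
By symmetry under $\rho$, the incidence conditions are therefore
$t_{j+1}=\phi(t_j)$ for $j\in\ZZ/4$. Since $\phi^3$ is the identity,
they hold exactly when all $t_j$ equal one fixed point $t$ of $\phi$.
The fixed points are the roots of $t^2-t+1$.

Such a root is nonzero, and the resulting configuration is invariant
under $\rho$. It thus remains to check four nonincidences. We have
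$p_0\notin\ell_2$ by the normalization. The point $p_1=(1,t)$ is not on
$\ell_0=\{y=0\}$, and $p_2=(1,0)$ is not on $\ell_1=\{y=tx\}$. Finally,
$\ell_3$ joins $(1,0)$ to $(1-t,1)$. It meets $\{x=1\}$ only at $p_2$,
so it does not contain $p_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Replace each edge of $\Gamma_0$ by its gallery of type $21$, as in
Proposition~\ref{prop:networks}. By \eqref{eq:antiprism}, every face is
bounded by a directed cycle. A triangular face has boundary word
$(21)^3$. We fill it with one hexavalent vertex, which imposes no
further condition.

The gallery around a square face runs through the eight flags of a
quadrangle $a,b,c,d$, no three of whose vertices are collinear. Attach
a hexavalent vertex that replaces the gallery
\[
 (a,ab),\ (b,ab),\ (b,bc),\ (c,bc)
 \quad\text{by}\quad
 (a,ab),\ (a,ac),\ (c,ac),\ (c,bc).
\]
There are now two consecutive steps of colour $2$ at $a$, and two at
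$c$. Since $ac\ne da$ and $ac\ne cd$, each pair can be merged at a
trivalent vertex. What remains is the gallery around the triangle
$a,c,d$, which we fill with a second hexavalent vertex.

The resulting graph $G_0$ has $8+2\cdot2$ hexavalent and $2\cdot2$
trivalent vertices. Every colouring of $\Gamma_0$ extends uniquely to
it, so Lemma~\ref{lem:antiprism} computes $\chi_{G_0}$.
\end{proof}

\section{Planar circuits and ladders of perspectivities}\label{sec:ladders}
We now regard a network in a disc as an operation on the points of a
fixed line. We first explain how such operations compose, and then
construct the two that supply the arithmetic. We write $[P]$ for $1$
when the statement $P$ holds and for $0$ otherwise.

\subsection{Planar functions and planar relations}
A \emph{disc network} is a network in a disc with $n\ge1$ vertices on
the boundary circle, listed in cyclic order. Given a line $L$ and
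$\bx\in L^n$, consider its colourings that place $(x_i,L)$ at the $i$th
boundary vertex. Over $\FF_q$, let $\langle\Gamma\rangle(\bx)$ be their
number. Over any field, the \emph{support} of $\Gamma$ is the set of
$\bx$ for which such a colouring exists.

\begin{definition}
A \emph{planar function} is an $R$-linear combination of functions
$\langle\Gamma\rangle$. A \emph{planar relation} is a finite union of
supports of disc networks. The networks and the coefficients must be
independent of the field and of $L$.
\end{definition}

A single edge shows that $x=y$ and $x\ne y$ are planar relations, and
that $[x=y]$ and $[x\ne y]$ are planar functions.

A \emph{circuit} is a finite bipartite graph of \emph{variables} and
\emph{gates}, with a numbering of the edges at each gate and a nonempty
list of \emph{external} variables. If each gate carries a function of
the adjacent variables, the circuit defines a function of the external
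variables: multiply the gate functions and sum the other variables over
$L$. If the gates carry relations, it defines a relation by conjunction
and existential quantification. The circuit is \emph{planar} if it
embeds in a disc with the external variables in order on the boundary,
and with the edges at every gate in cyclic order.

\begin{lemma}[Substitution]\label{lem:substitution}
A planar circuit of planar functions defines a planar function. A
planar circuit of planar relations defines a planar relation.
\end{lemma}
\begin{proof}
By distributivity, we may assume that each gate is given by one disc
network. Enlarge each gate to a small disc, with a vertex wherever a
circuit edge meets its boundary. Put a vertex at each variable, and let
each circuit edge require equal flags. Let the boundary arcs of the
small discs be edges requiring equal lines. Add further edges requiring
equal lines, outside the small discs, until the graph is connected.
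This can be done without crossings.

All these vertices must now carry the line $L$ of the external
variables. Their colourings therefore correspond exactly to assignments
of points of $L$ to the variables. Filling each small disc with the
network of its gate gives the required disc network.
\end{proof}

\subsection{Ladders}
A \emph{ladder} is a rectangular grid whose columns are alternately
\emph{line columns} and \emph{point columns}. Vertical edges require
equal lines in a line column and equal points in a point column. A
horizontal edge requires $F\to F'$, where $F$ is the flag in the line
column.

A colouring gives each line column a line and each point column a
point, which we call their \emph{carriers}. If $\ell$ and $c$ are the
carriers of neighbouring columns, then $c\notin\ell$, and the two flags
in any row are $(p,\ell)$ and $(c,pc)$ for some $p\in\ell$. The map
$p\mapsto pc$ is a bijection from $\ell$ to the pencil of lines through
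$c$. Once the carriers are chosen, each row is therefore determined by
its first flag, and all rows are transported by the same bijection.

Consider a ladder with $n$ rows and five columns, whose carriers are
$L,c,K,c',L$. Its outer columns carry the flags $(a_i,L)$ and
$(b_i,L)$. A colouring with these outer columns is the same as a choice
of a line $K$ and points $c,c'\notin K\cup L$ such that $g\ba=\bb$,
where $g:L\to L$ is projection from $c$ to $K$ followed by projection
from $c'$ to $L$.

For $u\in L$, let $\mathrm{Aff}_u$ be the affine group of
$L\setminus\{u\}$ and $\mathrm{Tr}_u$ its subgroup of translations.
Both act on $L$, fixing $u$.

\begin{lemma}[Double projections]\label{lem:projections}
If $K=L$, then $g$ is the identity. Suppose that $K\cap L=\{u\}$, and
fix $c\notin K\cup L$. Then $c'\mapsto g$ is a bijection from the
complement of $K\cup L$ to $\mathrm{Aff}_u$. Moreover,
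$g\in\mathrm{Tr}_u$ if and only if $u,c,c'$ are collinear.
\end{lemma}
\begin{proof}
The first assertion is clear. For the others, choose homogeneous
coordinates in which $u=[1:0:0]$ and the remaining points of $L$ and
$K$ are $[t:1:0]$ and $[s:0:1]$. A point outside $K\cup L$ is uniquely
$c=[\mu:-\lambda:1]$ with $\lambda\ne0$. Projection from $c$ is
$s=\lambda t+\mu$. With the same notation for $c'$,
\[
 g(t)=\frac{\lambda t+\mu-\mu'}{\lambda'}.
\]
This gives the bijection. Both $g\in\mathrm{Tr}_u$ and the collinearity
of $u,c,c'$ are equivalent to $\lambda=\lambda'$.
\end{proof}

\subsection{The affine and translation networks}
We complete the five-column ladder to a disc network in two ways. In
both, its outer columns lie on the boundary.

The network $H_n$ has one further boundary vertex $(u,L)$, placed above
the ladder. An edge joins it to the top of the middle column and
requires $u\in K$.

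The network $E_n$ has two further boundary vertices, $U=(u,L)$ above
the ladder and $V=(v,L)$ below it. An interior vertex $T$ is joined to
$U$ and to the tops of the three middle columns. These four edges
require that the point of $T$ be $u$, that this point lie on $K$, and
that the line of $T$ contain $c$ and $c'$. A second interior vertex
$T'$ is joined in the same way to $V$ and to the bottoms of those
columns. Figure~\ref{fig:networks} shows $E_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,>=stealth,
 v/.style={circle,draw,fill=white,inner sep=.5pt,minimum size=15pt,font=\scriptsize}]
\begin{scope}
 \node[v] (U) at (0,2.4) {$U$};
 \node[v] (T) at (0,1.2) {$T$};
 \node[v] (A) at (-2.4,0) {$A$};
 \node[v] (C) at (-1.2,0) {$C$};
 \node[v] (Y) at (0,0) {$Y$};
 \node[v] (D) at (1.2,0) {$C'$};
 \node[v] (B) at (2.4,0) {$B$};
 \node[v] (S) at (0,-1.2) {$T'$};
 \node[v] (V) at (0,-2.4) {$V$};
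 \draw[->] (A)--(C); \draw[->] (Y)--(C);
 \draw[->] (Y)--(D); \draw[->] (B)--(D);
 \draw (U)--(T) (T)--(C) (T)--(Y) (T)--(D);
 \draw (V)--(S) (S)--(C) (S)--(Y) (S)--(D);
\end{scope}
\begin{scope}[xshift=9.6cm]
 \node[v] (U) at (0,2.4) {$U$};
 \node[v] (T) at (0,1.2) {$T$};
 \node[v] (A) at (-2.4,0) {$A$};
 \node[v] (C) at (-1.2,0) {$C$};
 \node[v] (Y) at (0,0) {$Y$};
 \node[v] (D) at (1.2,0) {$C'$};
 \node[v] (B) at (2.4,0) {$B$};
 \node[v] (V1) at (-1.2,-1.1) {$V_1$};
 \node[v] (V2) at (0,-1.1) {$V_2$};
 \node[v] (V3) at (1.2,-1.1) {$V_3$};
 \node[v] (V) at (0,-3.6) {$V$};
 \node[v] (P) at (-5,0) {$A'$};
 \draw[->] (A)--(C); \draw[->] (Y)--(C);
 \draw[->] (Y)--(D); \draw[->] (B)--(D);
 \draw (U)--(T) (T)--(C) (T)--(Y) (T)--(D);
 \draw (V1)--(C) (V2)--(Y) (V3)--(D);
 \draw[very thick] (V1)--(V2) (V2)--(V3) (V3)--(V);
 \draw[very thick] (A)--(U);
 \draw[very thick] (U) to[out=170,in=90] (P);
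 \draw[very thick] (P) to[out=-90,in=180] (V);
 \draw[dashed] (V1)--(A);
 \draw[dashed] (V2) .. controls (-2.2,-3) and (-6.2,.2) .. (U);
 \draw[dashed] (V3) .. controls (0,-2.9) and (-3.6,-2.6) .. (P);
 \draw[dashed] (V) .. controls (-.1,-2.5) and (-1.1,-2.9) .. (V);
\end{scope}
\end{tikzpicture}
\caption{The network $E_1$ (left) and the network of
Proposition~\ref{prop:crossing-relation} (right). In both, $C$ and $C'$
have the points $c$ and $c'$, and $Y$ has the line $K$. On the right,
the thick paths are the outer columns of a second ladder and the dashed
curves are its four rows. Its four inner columns are not drawn.}
\label{fig:networks}
\end{figure}

Over $\FF_q$, put
\[
 \alpha(u;\ba,\bb)=|\{g\in\mathrm{Aff}_u:g\ba=\bb\}|,\qquad
 \tau(u;\ba,\bb)=|\{g\in\mathrm{Tr}_u:g\ba=\bb\}|.
\]

\begin{proposition}[Evaluation of the ladders]\label{prop:evaluation}
For all boundary points on $L$, distinct or not,
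\begin{align}
 \langle H_n\rangle&=q^4[\ba=\bb]+q^2(q-1)\,\alpha(u;\ba,\bb),
 \label{eq:H}\\
 \langle E_n\rangle&=q^2[\ba=\bb]
 +q^2(q-1)\,[u=v]\bigl([\ba=\bb]+\tau(u;\ba,\bb)\bigr).
 \label{eq:E}
\end{align}
Over any field, $H_n$ has a colouring exactly when
$\bb\in\mathrm{Aff}_u\ba$. If $u=v$, then $E_n$ has a colouring exactly
when $\bb\in\mathrm{Tr}_u\ba$.
\end{proposition}
\begin{proof}
The colourings of $H_n$ correspond to the triples $(K,c,c')$ with
$u\in K$, $c,c'\notin K\cup L$ and $g\ba=\bb$. For $K=L$ there are
$q^4$ pairs of centres, all giving the identity. There are $q$ other
lines $K$ through $u$, and for each there are $q(q-1)$ choices of $c$.
By Lemma~\ref{lem:projections}, each element of $\mathrm{Aff}_u$ then
comes from exactly one $c'$. This proves \eqref{eq:H}.

In $E_n$, the flags at $T$ and $T'$ must be $(u,uc)$ and $(v,vc)$. The
colourings therefore correspond to those triples for which, in
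addition, $v\in K$ and both $u,c,c'$ and $v,c,c'$ are collinear.

Suppose that $u\ne v$. Then $K=L$. Also $c=c'$, since the lines $uc$
and $vc$ meet only at $c$. The count is $q^2[\ba=\bb]$.

Suppose that $u=v$. For $K=L$ there are $q^2$ choices of $c$ and then
$q$ choices of $c'$, contributing $q^3[\ba=\bb]$. For each of the
$q^2(q-1)$ pairs $(K,c)$ with $K\ne L$, every translation comes from
exactly one admissible $c'$. The total is
$q^3[\ba=\bb]+q^2(q-1)\tau(u;\ba,\bb)$, which agrees with \eqref{eq:E}.

The same descriptions hold over any field. They give the last two
assertions, because both groups contain the identity.
\end{proof}

\section{Two planar crossings}\label{sec:crossings}
For boundary points in the cyclic order $u,a,v,b$, the \emph{crossing}
is the pair of conditions $u=v$ and $a=b$. Either condition can be
imposed by a chord of the disc, but the two chords intersect. We first
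obtain the crossing as a planar function and then as a planar relation.

\subsection{The crossing as a function}
\begin{proposition}[Crossing identity]\label{prop:crossing-function}
In the cyclic order $u,a,v,b$, the function $[u=v][a=b]$ is planar.
Explicitly,
\begin{equation}\label{eq:crossing}
\begin{split}
 [u=v][a=b]={}&\frac{\langle E_1\rangle}{q^2(q-1)}-\frac{[a=b]}{q-1}\\
 &-[u=v][a\ne u][b\ne u]-q\,[u=v][a=u][b=u].
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
The $q$ translations fix $u$ and act simply transitively on the other
points. Hence
\[
 \tau(u;a,b)=[a\ne u][b\ne u]+q\,[a=u][b=u].
\]
Substituting this in \eqref{eq:E} gives \eqref{eq:crossing}. The second
term on the right is given by a single chord. Each of the last two is
given by three chords issuing from $u$. Thus all four terms are planar.
\end{proof}

\subsection{The crossing as a relation}
The support of $E_1$ is larger than the crossing for two reasons. If
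$K=L$, the points $u$ and $v$ may differ. If $u=v$, the lines $K$ and
$L$ may differ, and then $a$ is translated. On the other hand, at least
one of $u=v$ and $K=L$ always holds. We add a ladder that makes these
two equalities equivalent.

\begin{proposition}[Crossing without cancellation]\label{prop:crossing-relation}
The crossing is a planar relation.
\end{proposition}
\begin{proof}
We construct the disc network on the right of
Figure~\ref{fig:networks}. Its boundary flags, in cyclic order, are
\[
 U=(u,L),\qquad A'=(a',L),\qquad V=(v,L),\qquad B=(b,L).
\]
Start with the row $A,C,Y,C',B$ of $E_1$, together with $T$ and $U$ and
the same conditions between these vertices. The vertex $A$ is now
interior. Make the following additions.
\begin{enumerate}
\item Add a path $A,U,A',V$ whose edges require equal lines. Thus
$A=(a,L)$ for some $a$.
\item Add a path $V_1,V_2,V_3,V$ whose edges require equal points.
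\item Join $V_2$ to $Y$, requiring equal lines. Join $V_1$ to $C$ and
$V_3$ to $C'$, requiring that their lines contain $c$ and $c'$,
respectively. Thus
\[
 V_1=(v,vc),\qquad V_2=(v,K),\qquad V_3=(v,vc').
\]
\item The graph drawn so far has a face with boundary
$A,C,V_1,V_2,V_3,V,A',U$. In this face draw a ladder with four rows and
six columns. Its first column is the point column $V_1,V_2,V_3,V$, and
its last is the line column $A,U,A',V$.
\end{enumerate}
The rows in (iv) join $V_1$ to $A$, $V_2$ to $U$, $V_3$ to $A'$, and
$V$ to itself. These pairs are nested around the corner $V$ of the
face, so the network is planar.

Suppose that a colouring is given. The ladder in (iv) determines a
bijection $h$ from the pencil at $v$ to the line $L$, with
\begin{equation}\label{eq:feedback}
 h(vc)=a,\qquad h(K)=u,\qquad h(vc')=a',\qquad h(L)=v.
\end{equation}
The lines $K$ and $L$ both contain $u$ and $v$. If $u\ne v$, then
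$K=L$, contrary to \eqref{eq:feedback}. Hence $u=v$, and injectivity of
$h$ gives $K=L$. By Lemma~\ref{lem:projections}, $a=b$. The line of $T$
contains $v,c,c'$, so $vc=vc'$, and \eqref{eq:feedback} gives $a=a'$.
Every point of the support therefore satisfies $u=v$ and $a'=b$.

Conversely, let $u=v$ and $a'=b\ne u$. Put $a=b$ and $K=L$. Choose a
point $c=c'$ outside $L$, and put $M=uc$ and $N=ac$. These choices
colour all vertices outside the inner columns of the second ladder.
Since every line has at least three points, we may choose
\[
 d\in L\setminus\{u,a\},\qquad d'\in N\setminus\{a,c\}.
\]
Give the second ladder the carriers $u,N,d,M,d',L$. No point in this
list lies on a neighbouring line. The lines $M$ and $L$ are transported
through the six columns as follows:
\[
 M\mapsto c\mapsto dc\mapsto c\mapsto N\mapsto a,\qquad
 L\mapsto a\mapsto L\mapsto u\mapsto d'u\mapsto u.
\]
Thus \eqref{eq:feedback} holds, and we have a colouring.

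The only case left is $u=a'=v=b$. It is the support of three equality
edges, and the union of the two supports is the crossing.
\end{proof}

\begin{corollary}[Arbitrary circuits]\label{cor:circuits}
Every circuit of planar functions defines a planar function, and every
circuit of planar relations defines a planar relation.
\end{corollary}
\begin{proof}
Draw the circuit in a disc with the required cyclic orders, allowing
finitely many transverse double points. Replace each double point by a
crossing gate, and put a new variable on each segment that joins two
gates. The crossing gates force each new variable to equal the variable
at the end of its original edge. Hence the function or relation is
unchanged. The new circuit is planar, and
Lemma~\ref{lem:substitution} applies by
Propositions~\ref{prop:crossing-function}
and~\ref{prop:crossing-relation}.
\end{proof}

\section{Arithmetic on a line and universality}\label{sec:arithmetic}
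With crossings available, the same three reference points can be
supplied to any number of gates. We use this to encode a system of
polynomial equations, and then return to $3$-graphs.

Let $X\subseteq\mathbb A^r_\ZZ$ be a closed subscheme. Let $S_X$ be the
following relation on $(o,e,w,x_1,\dots,x_r)\in L^{r+3}$: the points
$o,e,w$ are distinct, no $x_i$ equals $w$, and the affine coordinates
of the $x_i$ form a point of $X(k)$.

\begin{proposition}[Encoding equations]\label{prop:equations}
The relation $S_X$ is planar, and its indicator function is a planar
function.
\end{proposition}
\begin{proof}
Fix distinct $o,e,w$, and identify $L\setminus\{w\}$ with $k$. Over a
finite field, points $x,y,z\ne w$ satisfy
\begin{align}
 [x+y=z]&=\tau\bigl(w;(o,x),(y,z)\bigr),\label{eq:add}\\
 [xy=z]&=\alpha\bigl(w;(o,e,x),(o,y,z)\bigr)+[y=o][z=o].\label{eq:mult}
\end{align}
By \eqref{eq:H} and \eqref{eq:E},
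\[
 \alpha=\frac{\langle H_n\rangle-q^4[\ba=\bb]}{q^2(q-1)},\qquad
 \tau=\frac{\langle E_n\rangle|_{v=u}-q^3[\ba=\bb]}{q^2(q-1)}.
\]
Corollary~\ref{cor:circuits} therefore shows that the right sides of
\eqref{eq:add} and \eqref{eq:mult} are planar functions of
$o,e,w,x,y,z$.

Over an arbitrary field, $x+y=z$ holds exactly when a translation takes
$(o,x)$ to $(y,z)$. Likewise, $xy=z$ holds exactly when an element of
$\mathrm{Aff}_w$ takes $(o,e,x)$ to $(o,y,z)$, or $y=z=o$. These are
planar relations, by the last part of
Proposition~\ref{prop:evaluation} and Corollary~\ref{cor:circuits}.

Write each equation of $X$ as an equality between two polynomials with
nonnegative integer coefficients. Compute both sides from
$0,1,x_1,\dots,x_r$ by additions and multiplications, introducing one
internal variable for the result of each step. Add gates equating the
two sides, gates making $o,e,w$ distinct, and gates making every other
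variable different from $w$. The internal variables of this circuit
have exactly one admissible assignment when $S_X$ holds, and none
otherwise. Corollary~\ref{cor:circuits} gives both assertions.
\end{proof}

For a disc network $\Gamma$, let $\widehat\Gamma$ be the network on the
sphere obtained by joining consecutive boundary vertices with edges
that require equal lines. A colouring of $\widehat\Gamma$ consists of a
line $L$, a tuple $\bx\in L^n$, and a colouring of $\Gamma$ with these
boundary values.

\begin{proof}[Proof of Theorem~\ref{thm:counts}]
A scheme of finite type over $\ZZ$ is a finite disjoint union of
locally closed affine subschemes. We may therefore assume that $X$ is
closed in $\mathbb A^r_\ZZ$. By Proposition~\ref{prop:equations}, the
indicator function of $S_X$ equals $\sum_i s_i\langle\Gamma_i\rangle$
with $s_i\in R$. Sum this identity over all lines $L$ and all tuples of
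points of $L$. There are $q^2+q+1$ lines, and each has $(q+1)q(q-1)$
ordered triples of distinct points. Hence
\[
 (q^2+q+1)(q+1)q(q-1)\,|X(\FF_q)|
 =\sum_i s_i(q)\,|\Col_{\widehat\Gamma_i}(\FF_q)|.
\]
Divide by $|\PGL_3(\FF_q)|=q^3(q-1)^2(q+1)(q^2+q+1)$. The left side
becomes $|X(\FF_q)|/(q^2(q-1))$. By Proposition~\ref{prop:networks},
the right side becomes an $R$-linear combination of functions $\chi_G$.
This proves the formula.

For the reverse inclusion of spans, let $G$ be a $3$-graph. Let
$X_G\subseteq\Col_G$ be the subscheme on which one chosen face carries
the standard flag. The group $\PGL_3(\FF_q)$ is transitive on flags,
with stabilizer of order $q^3(q-1)^2$. Thus
$\chi_G(q)=|X_G(\FF_q)|/(q^3(q-1)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
By Proposition~\ref{prop:equations}, $S_X$ is the union of the supports
of finitely many disc networks $\Gamma_i$. The boundary values of every
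colouring of $\widehat\Gamma_i$ satisfy $S_X$, and every tuple
satisfying $S_X$ occurs in this way. Apply
Proposition~\ref{prop:networks} to each $\widehat\Gamma_i$, and mark the
faces containing its $r+3$ former boundary vertices. This gives (i)
and~(ii). Each step is an explicit finite construction from the
equations of $X$.
\end{proof}

\section{Further consequences}\label{sec:consequences}
We record what the main theorems imply for individual graphs, and then
extend them to more sheets.

\subsection{Residue classes and fixed characteristic}
The function $\chi_{G_0}$ is constant on residue classes modulo $3$.
Even this weaker form of polynomiality fails in general.

\begin{corollary}\label{cor:nonpolynomial}
\leavevmode
\begin{enumerate}
\item There is a $3$-graph $G$ such that, for no $m\ge1$, does
$\chi_G(q)$ agree with a rational function of $q$ at all large primes
$q\equiv1\pmod m$.
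\item For every prime $p$ there is a $3$-graph $G$ such that, for no
$m\ge1$, does $\chi_G(q)$ agree with a rational function of $q$ at all
large powers $q$ of $p^m$.
\end{enumerate}
\end{corollary}
\begin{proof}
In each case, the functions that do agree with a rational function for
some $m$ form an $R$-module. By Theorem~\ref{thm:counts}, it suffices to
find one scheme whose counting function is outside this module.

For (i), take $\Spec\ZZ[t]/(t^3-2)$. We may assume that $3$ divides
$m$. The nonnormal field $\QQ(\sqrt[3]2)$ lies in no cyclotomic field,
so $\QQ(\zeta_m,\sqrt[3]2)/\QQ(\zeta_m)$ is cyclic of degree three. By
the Chebotarev density theorem, the count takes each of the values $0$
and $3$ at infinitely many primes $q\equiv1\pmod m$. No rational
function does so.

For (ii), take an elliptic curve $X$ over $\FF_p$, and put
$a(q)=q+1-|X(\FF_q)|$. A rational function satisfying Hasse's bound
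$|a(q)|\le2\sqrt q$ along an unbounded sequence is bounded at infinity.
This contradicts $a(q^2)=a(q)^2-2q$.
\end{proof}

\subsection{Rational retractions and decision problems}
\begin{corollary}\label{cor:retract}
Let $X$ be an integral affine variety over $\QQ$. There are a $3$-graph
$G$ and a $\PGL_3$-invariant morphism
$(\Col_G\otimes\QQ)_{\mathrm{red}}\to X$ that has a rational section.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:realization} to a model of $X$ over $\ZZ$. By
part (i), the affine coordinates of the marked points are regular
invariant functions on each reduced colouring variety. They satisfy the
equations of $X$ at all geometric points, and so define a morphism to
$X$. By part (ii) with $k=\QQ(X)$, the generic point of $X$ lifts to
one of these varieties. The lift is a rational section.
\end{proof}

\begin{corollary}\label{cor:decision}
Fix a field $k$. Deciding whether a $3$-graph has a colouring over $k$
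is Turing equivalent to deciding whether a finite system of polynomial
equations with integer coefficients has a solution in $k$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:realization} reduces a system of equations to finitely
many colouring problems. Conversely, one can cover $\Col_G$ by finitely
many affine schemes with explicit equations.
\end{proof}

\subsection{More sheets}
For $N\ge3$, a $3$-graph $G$ is also an $N$-graph in which only the
first two colours occur. In a colouring by complete flags of $k^N$, the
subspaces of dimension at least three are then the same on every face.
Such a colouring is a choice of this partial flag together with a
colouring of $G$ in its three-dimensional member. Colourability is
therefore unchanged, and the number of colourings is multiplied by a
fixed polynomial with positive coefficients.
Corollaries~\ref{cor:fields} and~\ref{cor:nonpolynomial} thus hold for
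every $N\ge3$. Among $N\ge2$, polynomiality for all $N$-graphs holds
exactly for $N=2$.

\section{Discussion}\label{sec:discussion}

\subsection{Skein theory and interpolation}
A system of skein relations with coefficients in $\CC(q)$ that reduced
every closed $3$-graph to the empty graph would make every $\chi_G$ a
rational function at all large $q$. Theorem~\ref{thm:example} shows
that no such system holds for the flag counts.

This can also be read in the spin planar algebra \cite{Jones} on the
flags of $\PP^2(\FF_q)$. Networks are diagrams in the invariant
two-boxes, and these two-boxes are generated by the relations of having
the same point and having the same line. Up to normalization, these are
the biprojections of the two intermediate subfactors given by the
maximal parabolic subgroups. For another family of quadrilaterals,
Bisch and Lim found an evaluation algorithm and proved its consistency
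by rational interpolation \cite{BL}. For the flag quadrilaterals, the
counts of closed diagrams cannot be interpolated rationally in $q$,
even along the powers of one prime.

\subsection{Scheme structure}
The proof of Proposition~\ref{prop:crossing-relation} uses the
alternative that two points coincide or the two lines through them
coincide. This holds over a field but can fail over a ring with
nilpotents. For that reason Corollary~\ref{cor:retract} concerns
reduced schemes, and we make no claim that its morphism is smooth.
Whether every singularity type over $\ZZ$ occurs on a flag moduli space
remains open.

\end{document}
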